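\documentclass[english, a4paper]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Ergodicity of cylinder flows in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a minimal translation of $\T^d$ and a convex body $C$, we study the cylinder flow generated by the discrepancy of $C$. Oren's arithmetic criterion for ergodicity, valid when $d=1$, is shown to fail for some convex octagons. On the other hand, when the uniform Diophantine exponent of the translation is finite, the flow is ergodic for all dilates of $C$ outside a set of Hausdorff dimension less than one. This dimension is zero for algebraic translations and polytopes with rational normals.
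\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Discrepancy and cylinder flows}

Let $\alpha\in\R^d$ be such that the translation $Tx=x+\alpha$ of $\T^d=\R^d/\Z^d$ is minimal. Equivalently, $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$. To a convex body $C\subset\R^d$ of volume $|C|$ we attach the functions on $\T^d$
\[
\chi_C(x)=\sum_{p\in\Z^d}\mathbf 1_C(x+p)
\quad\mbox{and}\quad
\varphi_C=\chi_C-|C|.
\]
The sum $S_n\varphi_C(x)=\sum_{0\leq k<n}\varphi_C(x+k\alpha)$ is the error term in the count of visits of the orbit of $x$ to $C$. Its fluctuations are described by the \emph{cylinder flow}
\[
W_{\alpha,C}(x,y)=(x+\alpha,\,y+\varphi_C(x)),
\]
which preserves the Lebesgue measure on $\T^d\times\R$. If $W_{\alpha,C}$ is ergodic, Hopf's ratio ergodic theorem shows that for almost every $x$ the errors $S_n\varphi_C(x)$ are dense in $\R$, and visit bounded intervals with frequencies proportional to their lengths.

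Write $e(t)=e^{2\pi it}$. If $l|C|\in m\cdot\alpha+\Z$ for some integer $l\neq0$ and some $m\in\Z^d$, then the function $e(ly+m\cdot x)$ is invariant. So ergodicity requires that
\begin{equation}\label{eq:oren}
1,\ \alpha_1,\ \dots,\ \alpha_d,\ |C|\quad\mbox{be linearly independent over }\Q.
\end{equation}
After work of K.~Schmidt \cite{KS78} and Conze--Keane \cite{CK} on the half-circle, Oren \cite{Oren} proved that for $d=1$ condition \eqref{eq:oren} is also sufficient. He showed moreover that if $|C|=a/b$ in lowest terms, then $W_{\alpha,C}$ is ergodic on $\T\times\frac1b\Z$.

\subsection*{The problem in higher dimension}

The one-dimensional theory rests on the Denjoy--Koksma inequality, which provides times $n$ at which $T^n$ is close to the identity and $S_n\varphi_C$ is bounded. No such inequality is available for $d\geq2$, and we refer to the survey of Dolgopyat and Fayad \cite[\S7]{DF} for an account of the ergodicity problem in that setting. Conze and Fr\k{a}czek \cite[\S3.2]{CF} treated certain products of one-dimensional cocycles. Chevallier and Conze \cite{CC09,CC25} studied step cocycles over translations of $\T^2$, in particular the one given by a triangle. They proved ergodicity for some classes of cocycles when the frequencies are badly approximable and the discontinuities satisfy a Diophantine condition.

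Our aim is to decide whether Oren's criterion extends to convex bodies, and to find what can replace it for an individual translation. Below, $\norm{t}$ is the distance from $t$ to $\Z$, and $|m|=\max_i|m_i|$.

\begin{definition}[Uniform exponent]
The \emph{uniform exponent} $\widehat\omega(\alpha)$ is the supremum of the numbers $\omega$ such that for every large enough $H$, there is $m\in\Z^d$ with $0<|m|\leq H$ and $\norm{m\cdot\alpha}\leq H^{-\omega}$.
\end{definition}

Finiteness of $\widehat\omega(\alpha)$ is a very weak condition. It holds for every Diophantine vector, and in particular for every minimal $\alpha$ with algebraic coordinates. It also holds on a residual set, and hence for most Liouville vectors in the sense of Baire.

\subsection*{Main results}

We first show that the criterion does not extend as it stands.

\begin{theorem}[Failure of Oren's criterion]\label{th:counter}
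There exist $\alpha\in\R^2$ with $\widehat\omega(\alpha)\leq3$ and a convex octagon $P$ of diameter less than $1$ such that $1,\alpha_1,\alpha_2,|P|$ are linearly independent over $\Q$, but $W_{\alpha,P}$ is not ergodic.
\end{theorem}

Taking $P\times[0,1]^{d-2}$ and completing $\alpha$ generically gives a counterexample for each $d\geq2$. Our main positive result says that such examples are rare inside every family of dilates. It makes no assumption on the boundary of the body.

\begin{theorem}[Ergodicity for most dilates]\label{th:main}
Let $C$ be a convex body in $\R^d$, let $\alpha\in\R^d$ be minimal, and set
\[
\mathcal E(\alpha,C)=\{t>0\ |\ W_{\alpha,tC}\mbox{ is not ergodic}\}.
\]
\begin{enumerate}
\item If $\widehat\omega(\alpha)<+\infty$, then
\[
\dim_H\mathcal E(\alpha,C)\leq1-\frac1{2\widehat\omega(\alpha)+1}.
\]
In particular, $W_{\alpha,tC}$ is ergodic for almost every $t>0$.
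\item If $\alpha$ has algebraic coordinates and $C$ is a polytope whose facets have rational normal vectors, then $\dim_H\mathcal E(\alpha,C)=0$.
\end{enumerate}
\end{theorem}

The method also applies to individual polytopes. Call a facet $F$ of a convex polytope $P$ \emph{free} if some point in the relative interior of $F$ belongs to no translate $P+p$ with $p\in\Z^d\setminus\{0\}$. When $P$ embeds in $\T^d$, all its facets are free.

\begin{theorem}[Oren's criterion for algebraic translations]\label{th:explicit}
Let $\alpha\in\R^d$ be minimal with algebraic coordinates, and let $P$ be a convex polytope whose facets have rational normal vectors. Let $m\in\Z^d\setminus\{0\}$ be normal to a free facet, and such that $m\cdot x$ is constant modulo $1$ on the union of the facets normal to $m$. Assume that the denominators $q_k$ of the convergents of $m\cdot\alpha$ satisfy
\begin{equation}\label{eq:levy}
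\liminf_{k\to+\infty}\frac{\log q_k}{k}<+\infty,
\end{equation}
as is the case when $m\cdot\alpha$ is quadratic.\\
Then $W_{\alpha,P}$ is ergodic if and only if $1,\alpha_1,\dots,\alpha_d,|P|$ are linearly independent over $\Q$. If $|P|=a/b$ in lowest terms, it is ergodic on $\T^d\times\frac1b\Z$.
\end{theorem}

We do not treat the vectors with $\widehat\omega(\alpha)=+\infty$, and we cannot remove \eqref{eq:levy}. These questions are discussed in Section~\ref{sec:open}.

\subsection*{Examples}

\subsubsection*{Balls}
If $\alpha$ is minimal and algebraic, then $\widehat\omega(\alpha)=d$ by W.~M.~Schmidt's theorem \cite{WS}. In every dimension, the radii of the balls with a non-ergodic cylinder flow therefore form a set of dimension at most $\frac{2d}{2d+1}$.

\subsubsection*{Simplices and boxes}
Let $\alpha$ be minimal and algebraic with $\alpha_1$ quadratic, for instance $\alpha=(\sqrt2,\sqrt3,\sqrt[3]{2})$. Oren's criterion then holds for every simplex $\{x_i\geq0,\ \sum x_i\leq t\}$ with $0<t<1$. It also holds for every box $\prod[0,a_i]$ with $0<a_i<1$ and $a_1\in\Q$.

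\subsubsection*{The standard triangle}
In $P=\{0\leq x_1\leq x_2\leq1\}$, the side $x_1=0$ is free. So for $\alpha=(\sqrt2,\sqrt3)$, the walk on $\Z$ that moves by $+1$ when $\{x_1+k\sqrt2\}<\{x_2+k\sqrt3\}$, and by $-1$ otherwise, defines an ergodic transformation of $\T^2\times\Z$.

\bigskip
Let us describe the proofs. Suppose that the sums $S_n\varphi(x)$ and $S_{n'}\varphi(x)$ are almost equal, with $n'-n$ of size $N$. A perturbation of $\varphi$ of size $1/N$ separates them by an amount of size one, and this produces a period of the invariant functions. Perturbations of this kind were used by Chaika and Robertson \cite{CR} over interval exchanges, and the use of recurrence together with density points appears in \cite{CC25}.

The difficulty is to find enough such returns at a scale where the perturbation is under control. We replace the Denjoy--Koksma inequality by a count of entropy increments, in the spirit of Kaimanovich--Vershik \cite{KV} and Hochman \cite{Hochman}. Each dyadic scale with few returns adds almost one bit to the entropy of the values of the sums, so any power saving in the discrepancy forces returns at many scales. For algebraic translations and rational normals, Schmidt's theorem makes the growth negligible, and returns occur at almost all scales.

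The octagon of Theorem~\ref{th:counter} is a limit of bounded remainder zonotopes, which were studied by Grepstad and Lev \cite{GL}. Constructions by limits of coboundaries go back to Veech \cite{Veech}; see also \cite{GP,CM}. What makes ours work is that four characters of $\T^2$ satisfy linear relations, which we use to cancel the oscillation of the transfer functions while the area changes.

\section{Returns and invariant functions}\label{sec:returns}

In this section $T$ is an ergodic automorphism of a standard probability space $(X,\mu)$. For a real function $\varphi\in L^1(X)$, we write $W_\varphi(x,y)=(Tx,y+\varphi(x))$ and
\[
M_\varphi(N)=\max_{0\leq n\leq N}\norm{S_n\varphi}_1.
\]

\subsection{Equivariant maps}

Let $\mathcal B$ be the set of $1$-Lipschitz functions from $\R$ to $[-1,1]$. It is a compact metric space for the norm
\[
\norm{g}_*=\frac12\int_\R|g(y)|e^{-|y|}\,dy.
\]
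Set $\tau_sg(y)=g(y-s)$. One has $\norm{\tau_sg}_*\leq e^{|s|}\norm{g}_*$ for every bounded $g$, and $\norm{\tau_sg-g}_*\leq|s|$ for $g\in\mathcal B$.

A measurable map $f\colon X\to\mathcal B$ is \emph{equivariant} for $\varphi$ if $f(Tx)=\tau_{\varphi(x)}f(x)$ almost everywhere. Given such a map and a non-empty compact set $\Sigma\subset\R$, we let
\[
d_{f,\Sigma}(x)=\min_{s\in\Sigma}\norm{\tau_sf(x)-f(x)}_*.
\]
The next lemma is a convenient form of the standard link between ergodicity and periods of invariant functions \cite{KS77}.

\begin{lemma}\label{lm:equi}
\begin{enumerate}
\item If $W_\varphi$ is not ergodic, there exist an equivariant map $f$ and $\delta_0>0$ such that $d_{f,\Sigma}>0$ almost everywhere, for every compact $\Sigma\subset[-\delta_0,\delta_0]\setminus\{0\}$.
\item If some bounded $W_\varphi$-invariant function is not $1$-periodic in $y$, there exists an equivariant map $f$ such that $d_{f,\{1\}}>0$ almost everywhere.
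\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be real, bounded and invariant. For every $\psi\in\mathcal C_c^\infty(\R)$, a small multiple of $x\mapsto F(x,\cdot)*\psi$ is an equivariant map $f$. The group of periods of $f(x)$ is closed, and is unchanged when $x$ is replaced by $Tx$.

If $F$ is not constant, it must depend on $y$, because $T$ is ergodic. Taking $\psi$ in an approximate identity, we may then arrange that $f(x)$ is non-constant for a set of $x$ of positive measure. For $\delta_0$ small enough, the invariant set of those $x$ for which $f(x)$ has no period in $(0,\delta_0]$ has positive measure, hence full measure. This proves (1), and (2) is obtained in the same way.
\end{proof}

\subsection{Matchings and entropy}

\begin{definition}[Overlap]
Let $\varepsilon>0$ and $N\geq1$. An \emph{$\varepsilon$-matching at scale $N$} for $x$ is a family of disjoint pairs of integers $(n,n')$ satisfying
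\[
0\leq n<N\leq n'<2N\quad\mbox{and}\quad|S_{n'}\varphi(x)-S_n\varphi(x)|<\varepsilon.
\]
We choose, measurably in $x$, a matching $\mathcal M_N^\varepsilon(x)$ of maximal cardinality. The \emph{overlap} of $\varphi$ at scale $N$ is
\[
\Omega_N^\varepsilon(\varphi)=\frac1N\int_X\#\mathcal M_N^\varepsilon(x)\,d\mu(x)\ \in[0,1].
\]
\end{definition}

All entropies are in base $2$, and $\mathrm h(p)=-p\log_2p-(1-p)\log_2(1-p)$. The function $\Omega\mapsto1-\mathrm h(\Omega/2)$ decreases strictly from $1$ to $0$ on $[0,1]$.

\begin{proposition}[Few scales have small overlap]\label{pr:entropy}
For all $\varepsilon>0$ and $J\geq1$,
\[
\sum_{j=0}^{J-1}\Big(1-\mathrm h\big(\tfrac12\Omega^\varepsilon_{2^j}(\varphi)\big)\Big)\leq\log_2\big(1+M_\varphi(2^J)\big)+O_\varepsilon(1).
\]
\end{proposition}
\begin{proof}
Choose $(x,y)$ at random in $X\times[0,\varepsilon)$ according to the product probability, and let
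\[
\lambda_n=\left\lfloor\frac{y+S_n\varphi(x)}\varepsilon\right\rfloor.
\]
Let $H_j$ be the entropy of $\lambda_n$ conditionally on $(x,y)$, when $n$ is uniform in $[0,2^j)$ and independent of $(x,y)$. Clearly $H_0=0$. By comparison with a two-sided geometric law, an integer-valued random variable $Z$ has entropy at most $\log_2(1+\mathbb E|Z|)+O(1)$. Hence
\[
H_J\leq\log_2\big(1+M_\varphi(2^J)\big)+O_\varepsilon(1).
\]

Now let $N=2^j$, take $n$ uniform in $[0,2N)$, and put $\sigma=\lfloor n/N\rfloor\in\{0,1\}$. The map $(x,y)\mapsto(T^Nx,\ y+S_N\varphi(x)\bmod\varepsilon)$ preserves the measure and changes the sequence $(\lambda_n)$ into $(\lambda_{N+n}-\lambda_N)$. So the entropy of $\lambda_n$ given $(x,y,\sigma)$ is equal to $H_j$, and by symmetry of mutual information,
\[
H_{j+1}-H_j=1-H(\sigma\,|\,\lambda_n,x,y).
\]
Fix $(x,y)$, and let $\nu_0$ and $\nu_1$ be the laws of $\lambda_n$ given $\sigma=0$ and $\sigma=1$. The best guess of $\sigma$ from $\lambda_n$ fails with probability $\frac12\sum_\lambda\min(\nu_0(\lambda),\nu_1(\lambda))$. On the other hand, pairing times with equal values of $\lambda$ gives an $\varepsilon$-matching with $N\sum_\lambda\min(\nu_0(\lambda),\nu_1(\lambda))$ pairs. The probability of failure is therefore at most $\#\mathcal M_N^\varepsilon(x)/2N\leq\frac12$. Fano's inequality and the concavity of $\mathrm h$ yield
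\[
H(\sigma\,|\,\lambda_n,x,y)\leq\mathrm h\big(\tfrac12\Omega_N^\varepsilon(\varphi)\big),
\]
and it remains to sum over $j$.
\end{proof}

\subsection{Comparing two cocycles}

If two cocycles have close equivariant maps, then the sum of their difference along a matched pair has to be almost a period. The precise statement is as follows, where the matchings are those of $\varphi$.

\begin{proposition}\label{pr:compare}
Let $f$ be equivariant for $\varphi$, let $\Sigma\subset[-1,1]$ be a compact set such that $d_{f,\Sigma}>0$ almost everywhere, and let $p\in(0,1)$. The following holds for every small enough $\varepsilon>0$.\\
If $f'$ is equivariant for $\varphi'$ and $\int\norm{f-f'}_*\,d\mu<\varepsilon$, then for all $N\geq1$,
\[
\int_X\#\Big\{(n,n')\in\mathcal M_N^\varepsilon(x)\ \Big|\ \sum_{n\leq k<n'}(\varphi'-\varphi)(T^kx)\in\Sigma\Big\}\,d\mu(x)<pN.
\]
\end{proposition}
\begin{proof}
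Choose $\kappa\in(0,1)$ such that $\mu(d_{f,\Sigma}<\kappa)<p/2$, and let $\varepsilon<p\kappa/36$. Write $\rho(x)=\norm{f(x)-f'(x)}_*$.

Consider a pair $(n,n')$ counted in the integral, with sum $s\in\Sigma$. Put $z=T^nx$, $z'=T^{n'}x$ and $r=S_{n'-n}\varphi(z)$, so that $|r|<\varepsilon$. By equivariance, $f(z')=\tau_rf(z)$ and $f'(z')=\tau_{r+s}f'(z)$. Therefore
\begin{align*}
d_{f,\Sigma}(z)&\leq\norm{\tau_sf(z)-f(z)}_*\\
&\leq2\varepsilon+\norm{\tau_{r+s}f(z)-\tau_rf(z)}_*\\
&\leq2\varepsilon+\norm{\tau_{r+s}(f(z)-f'(z))}_*+\norm{f'(z')-f(z')}_*\\
&\leq\tfrac\kappa2+8\rho(z)+\rho(z').
\end{align*}
So either $d_{f,\Sigma}(T^nx)<\kappa$, or $8\rho(T^nx)+\rho(T^{n'}x)\geq\kappa/2$. Each integer occurs in at most one pair. By invariance of $\mu$, the mean number of pairs of the first kind is less than $pN/2$. By Markov's inequality, the mean number of pairs of the second kind is at most $18\varepsilon N/\kappa<pN/2$.
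\end{proof}

\section{Ergodicity of cylinder flows}\label{sec:erg}

\subsection{Monotone families}

Theorem~\ref{th:main} will be deduced from a statement that holds over any ergodic base $(X,\mu,T)$.

\begin{theorem}[Exceptional parameters and growth]\label{th:family}
Let $I\subset\R$ be an interval and $(\chi_v)_{v\in I}$ a family of integer-valued integrable functions on $X$, non-decreasing in $v$ and such that $\int\chi_v\,d\mu=v$. Set $\varphi_v=\chi_v-v$, $M(N)=\sup_{v\in I}M_{\varphi_v}(N)$, and
\[
\gamma=\liminf_{N\to+\infty}\frac{\log(1+M(N))}{\log N}.
\]
Then the set of $v\in I$ for which $W_{\varphi_v}$ is not ergodic has Hausdorff dimension at most $\gamma$.
\end{theorem}

We need an elementary covering lemma.

\begin{lemma}\label{lm:cover}
Let $E\subset\R$ have diameter at most $r$. Assume that for each $v\in E$, there are at most $L$ integers $j\in[0,J)$ for which some $v'\in E$ satisfies $2^{-j-2}r<|v-v'|\leq2^{-j}r$. Then $E$ is covered by at most $2^L$ sets of diameter at most $2^{-J}r$.
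\end{lemma}
\begin{proof}
We use induction on $J$, the case $J=0$ being trivial. If $E$ has diameter at most $r/2$, apply the induction hypothesis with $(r/2,J-1,L)$. Otherwise, $j=0$ is counted for every $v\in E$. Split $E$ into two sets of diameter at most $r/2$, and apply the hypothesis to each of them with $(r/2,J-1,L-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}]
Fix $p\in(0,\frac13)$, and let $v$ be such that $W_{\varphi_v}$ is not ergodic. Lemma~\ref{lm:equi} gives an equivariant map $f_v$ and a rational $\delta\in(0,p/2)$ such that $d_{f_v,\Sigma}>0$ almost everywhere, where
\[
\Sigma=\{s\in\R\ |\ p\delta/4\leq|s|\leq2\delta\}.
\]
Choose a rational $\varepsilon>0$ for which Proposition~\ref{pr:compare} applies to $f_v$, $\Sigma$ and $p$. The space of measurable maps $X\to\mathcal B$ is separable for the distance $\int\norm{f-f'}_*\,d\mu$. So the set of non-ergodic parameters is a countable union of sets $E$ such that:
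\begin{itemize}
\item the numbers $\delta$ and $\varepsilon$ are constant on $E$;
\item the diameter of $E$ is at most $\delta$;
\item for all $v,v'\in E$, one has $\int\norm{f_v-f_{v'}}_*\,d\mu<\varepsilon$.
\end{itemize}
Fix such a set $E$. We claim that for $v,v'\in E$,
\begin{equation}\label{eq:gap}
\frac\delta{4N}<|v-v'|\leq\frac\delta N\quad\Longrightarrow\quad\Omega_N^\varepsilon(\varphi_v)\leq3p.
\end{equation}
Indeed, $\chi_{v'}-\chi_v$ is integer-valued and of constant sign, so it vanishes outside a set of measure at most $|v-v'|$. Thus, for $x$ outside a set of measure at most $2\delta<p$, it vanishes at $T^kx$ for all $k\in[0,2N)$. For such $x$ and every matched pair,
\[
\sum_{n\leq k<n'}(\varphi_{v'}-\varphi_v)(T^kx)=(n'-n)(v-v').
\]
This number lies in $\Sigma$ unless $n'-n<pN$. That inequality forces $N-pN<n<N$, so it holds for at most $pN$ pairs. By Proposition~\ref{pr:compare}, the mean number of pairs with sum in $\Sigma$ is less than $pN$. Adding the three contributions gives \eqref{eq:gap}.

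By Proposition~\ref{pr:entropy}, for each $v$ the number of $j<J$ with $\Omega_{2^j}^\varepsilon(\varphi_v)\leq3p$ is at most
\[
L_J=\frac{\log_2(1+M(2^J))+O_\varepsilon(1)}{1-\mathrm h(3p/2)}.
\]
From \eqref{eq:gap} and Lemma~\ref{lm:cover}, the set $E$ is covered by at most $2^{L_J}$ sets of diameter at most $2^{-J}\delta$. Since $M$ is non-decreasing, $\gamma$ can be computed along powers of $2$, and so
\[
\dim_HE\leq\liminf_{J\to+\infty}\frac{L_J}J=\frac\gamma{1-\mathrm h(3p/2)}.
\]
We conclude by taking the countable union and then letting $p$ tend to $0$.
\end{proof}

\subsection{Growth of the discrepancy}

We return to the translation by $\alpha$ on $\T^d$. For algebraic $\alpha$, we use the following theorem of W.~M.~Schmidt \cite{WS}.

\begin{theorem}[Schmidt]\label{th:schmidt}
Let $\beta_1,\dots,\beta_d$ be real algebraic numbers such that $1,\beta_1,\dots,\beta_d$ are linearly independent over $\Q$. For every $\varepsilon>0$, there is $c>0$ such that for all non-zero $m\in\Z^d$,
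\[
\norm{m\cdot\beta}\geq c\prod_{i=1}^d(1+|m_i|)^{-1-\varepsilon}.
\]
\end{theorem}

The estimates below are of a classical kind; the second one is close to Niederreiter's bound for boxes \cite{Nied}. We include the proofs for completeness.

\begin{proposition}\label{pr:growth}
Let $C$ be a convex body and $\alpha$ be minimal. The following bounds hold uniformly for $t$ in a compact subset of $(0,+\infty)$.
\begin{enumerate}
\item If $\omega>\widehat\omega(\alpha)$, then $M_{\varphi_{tC}}(N)\lesssim N^{\frac{2\omega}{2\omega+1}}$ for $N$ in an unbounded set independent of $t$.
\item If $\alpha$ is algebraic and $C$ is a polytope with rational normals, then for every $\varepsilon>0$ and all $N\geq1$, $M_{\varphi_{tC}}(N)\lesssim_\varepsilon N^\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\chi=\chi_{tC}$ and $\varphi=\varphi_{tC}$. As $\chi$ is bounded and $C$ is convex,
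\[
\sum_m|\widehat\chi(m)|^2|e(m\cdot w)-1|^2=\norm{\chi(\cdot+w)-\chi}_2^2\lesssim|w|.
\]
Averaging over $w\in[0,1/H]^d$ gives $\sum_{|m|>H}|\widehat\chi(m)|^2\lesssim1/H$. By Parseval's formula, for every $H\geq1$,
\begin{equation}\label{eq:parseval}
M_\varphi(N)^2\lesssim\sum_{0<|m|\leq H}\frac{|\widehat\chi(m)|^2}{\norm{m\cdot\alpha}^2}+\frac{N^2}H.
\end{equation}
If $\omega>\widehat\omega(\alpha)$, there are arbitrarily large $H$ for which the sum is $O(H^{2\omega})$. Taking $N=\lfloor H^{\omega+1/2}\rfloor$ proves (1).

For (2), let $F$ be a face of $C$ and denote by $m_F$ the orthogonal projection of $m$ to the direction of $F$. By the divergence theorem, if $m_F\neq0$, the integral of $e(-m\cdot x)$ over $tF$ is a combination of its integrals over the facets of $tF$, with coefficients $O(|m_F|^{-1})$. Using this when $|m_F|\geq1$, and the trivial bound otherwise, we get by induction on the dimension
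\[
|\widehat\chi(m)|\lesssim\sum_{F_1\subset\dots\subset F_d=C}\ \prod_{i=1}^d(1+|m_{F_i}|)^{-1},
\]
where $F_i$ runs over faces of dimension $i$.

Fix one such flag. Choose a non-singular integer matrix $A$ whose $i$-th row is parallel to $F_i$, and set $m'=Am$ and $\beta={}^tA^{-1}\alpha$. Then $|m_i'|\lesssim|m_{F_i}|$ and $m\cdot\alpha=m'\cdot\beta$, and Theorem~\ref{th:schmidt} applies to $\beta$. Consider the non-zero $m'$ satisfying $R_i\leq1+|m'_i|<2R_i$ for each $i$, and let $R=\prod R_i$. The points $m'\cdot\beta$ in $\T$ are at distance $\gtrsim R^{-1-\varepsilon}$ from each other and from $0$, so that
\[
\sum_{m'}\frac1{R^2\norm{m'\cdot\beta}^2}\lesssim R^{2\varepsilon}.
\]
For $|m|\leq H$ there are $O((\log2H)^d)$ such dyadic boxes, each with $R\lesssim H^d$. The sum in \eqref{eq:parseval} is therefore $O(H^{3d\varepsilon})$, and we take $H=N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
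Translating the body replaces its cylinder flow by a conjugate, so we may assume that $0\in C$. Then $\chi_{tC}$ is a non-decreasing function of its integral $v=t^d|C|$, and $t\mapsto v$ is locally bi-Lipschitz. Apply Theorem~\ref{th:family} on each compact interval of parameters. By Proposition~\ref{pr:growth}, one has $\gamma\leq\frac{2\widehat\omega(\alpha)}{2\widehat\omega(\alpha)+1}$ in the first case, and $\gamma=0$ in the second.
\end{proof}

\subsection{Individual polytopes}

For a fixed polytope, the perturbation is a small translation, and condition \eqref{eq:levy} is used to isolate a single crossing of the boundary.

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Write $\varphi=\varphi_P$. It is enough to show that every bounded invariant function is $1$-periodic in $y$. Indeed, such a function is then invariant under the translation by $(\alpha,-|P|)$ on $\T^{d+1}$, which gives the first assertion. If $|P|=a/b$, an invariant function $F$ on $\T^d\times\frac1b\Z$ extends to the invariant function $F(x,\lfloor by\rfloor/b)$ on $\T^d\times\R$. It therefore descends to $\T^d\times(\frac1b\Z/\Z)$, where the translation by $(\alpha,-a/b)$ is ergodic.

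Let $\mathcal J$ be the set of integers $j\geq1$ such that $2^{j+1}\leq q_k<2^{j+2}$ for some $k$. As $q_{k+2}\geq2q_k$, each $j$ arises from at most two indices $k$, and \eqref{eq:levy} shows that $\mathcal J$ has positive upper density. For $j\in\mathcal J$ and $N=2^j$, the best approximation property of convergents gives
\begin{equation}\label{eq:sep}
\norm{l\,m\cdot\alpha}>\frac1{2q_k}>\frac1{8N}\qquad\mbox{for }0<|l|<2N.
\end{equation}

We may assume that $m$ is an outer normal to the free facet. Fix a small closed disc $D$ in the relative interior of that facet that meets no other translate of $P$. For $\eta\in(0,\frac18)$, let $w$ be the multiple of $m$ with $m\cdot w=-\eta/N$, and set $\varphi'=\varphi(\cdot+w)$. To each facet $F$ we attach the \emph{slab} $F-[0,1]w$, viewed in $\T^d$. Outside the slabs one has $\varphi'=\varphi$. For $N$ large, $\varphi'=\varphi+1$ on the set $A=D-(0,1)w$, which has measure $c_1\eta/N$ for some constant $c_1>0$.

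Let $0<|l|<2N$. On the slabs of the facets normal to $m$, the function $m\cdot x$ stays modulo $1$ in a single interval of length $\eta/N$. By \eqref{eq:sep}, the set $A+l\alpha$ does not meet these slabs. All other facets are transverse to $D$, so $A+l\alpha$ meets their slabs in a set of measure at most $c_2(\eta/N)^2$, where $c_2$ depends only on $P$ and $m$.

Let $G$ be the set of $x$ for which exactly one $k\in[0,2N)$ has $T^kx$ in a slab, and for which this $k$ satisfies $N/2\leq k<N$ and $T^kx\in A$. The above estimates give
\[
\mu(G)\geq\frac N2\Big(\frac{c_1\eta}N-2N\frac{c_2\eta^2}{N^2}\Big)=\frac{c_1\eta}2-c_2\eta^2.
\]
We fix $\eta$ so that the right-hand side is a positive number $c$, independent of $N$. For $x\in G$, every matched pair with $n<N/2$ satisfies $\sum_{n\leq k<n'}(\varphi'-\varphi)(T^kx)=1$, and there are at least $N/2-(N-\#\mathcal M_N^\varepsilon(x))$ such pairs. The mean number of matched pairs with sum $1$ is thus at least
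\begin{equation}\label{eq:lower}
N\Big(\frac c2-\big(1-\Omega_N^\varepsilon(\varphi)\big)\Big).
\end{equation}

Suppose now that some bounded invariant function is not $1$-periodic. Take $f$ as in Lemma~\ref{lm:equi}~(2), and let $\varepsilon$ be given by Proposition~\ref{pr:compare} for $\Sigma=\{1\}$ and $p=c/4$. The map $f'=f(\cdot+w)$ is equivariant for $\varphi'$, and $\int\norm{f-f'}_*\,d\mu<\varepsilon$ for $N$ large, by continuity of translations. By Propositions~\ref{pr:entropy} and~\ref{pr:growth}~(2), the set of $j$ such that $\Omega_{2^j}^\varepsilon(\varphi)\leq1-c/4$ has density zero. We can therefore choose $j\in\mathcal J$ arbitrarily large and outside this set. Then \eqref{eq:lower} exceeds $pN$, which contradicts Proposition~\ref{pr:compare}.
\end{proof}

\section{A non-ergodic octagon}\label{sec:octagon}

In this section $d=2$. We prove the following more precise form of Theorem~\ref{th:counter}.

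\begin{theorem}[Two invariant functions]\label{th:octagon}
There exist $\alpha\in\R^2$ with $\widehat\omega(\alpha)\leq3$ and a centrally symmetric convex octagon $P$ of diameter less than $1$ with the following properties. The numbers $1,\alpha_1,\alpha_2,|P|$ are linearly independent over $\Q$, and for $s\in\{\sqrt2,\sqrt3\}$ there is a measurable function $f_s$ of modulus one such that
\[
e(s\varphi_P(x))=f_s(x+\alpha)\overline{f_s(x)}\quad\mbox{almost everywhere}.
\]
\end{theorem}

The functions $e(sy)\overline{f_s(x)}$ are invariant under $W_{\alpha,P}$, so Theorem~\ref{th:counter} follows.

\begin{remark}
These two functions have no common non-zero period in $y$. Moreover, $\varphi_P$ is not a coboundary, since $e(\varphi_P)=e(-|P|)$ is not an eigenvalue of $T$. In the terminology of \cite{KS77}, the cocycle $\varphi_P$ is therefore not regular.
\end{remark}

\subsection{Polygons with sides in $\Z^2+\Z\alpha$}

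For $c=(a,n)\in\Z^2\times\Z$, we set $u_\alpha(c)=a-n\alpha$. With $\wedge$ the determinant on $\R^2$ and $\times$ the cross product on $\R^3$, one has
\begin{equation}\label{eq:det}
u_\alpha(c)\wedge u_\alpha(c')=(c\times c')\cdot(\alpha,1).
\end{equation}
To a closed polygonal path we attach its winding number, summed over $\Z^2$-translates so as to give a function on $\T^2$. Let $\Pi(u,u')$ be the function attached to the path $0,u,u+u',u'$; its integral is $u\wedge u'$. We say that $G$ is a \emph{transfer function} for $\psi$ if $\psi-\int\psi=G\circ T-G$ almost everywhere. The existence of transfer functions for the polygons below is known \cite{GL}, but we need to identify their main term.

\begin{lemma}\label{lm:para}
Let $c=(a,n)$ and $c'=(a',n')$, with $n\neq0$, and assume that $c\times c'=g\cdot(k,l)$, where $g\geq1$ and $(k,l)\in\Z^2\times\Z$ is primitive. Put $u=u_\alpha(c)$ and $u'=u_\alpha(c')$. Then $\Pi(u,u')$ has a transfer function
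\[
G(x)=-g\{k\cdot x\}+R(x),\qquad\mbox{with }\norm{R}_1\leq(|n|+|n'|)\,|u\wedge u'|.
\]
\end{lemma}
\begin{proof}
Let $\theta=k\cdot\alpha+l$, so that $u\wedge u'=g\theta$ by \eqref{eq:det}. If $\theta=0$, take $R=0$. Assume now that $\theta\neq0$. The function $\Pi(u,u')$ is the density of the image of the measure $g\theta\,d\sigma\,d\sigma'$ on $[0,1]^2$ under $(\sigma,\sigma')\mapsto\sigma u+\sigma'u'$.

Set $t=\sigma n+\sigma'n'$. Cut the parallelogram according to the value $j$ of $\lfloor t\rfloor$, and translate the corresponding piece by $j\alpha$. This gives a new function $\widetilde\Pi$. Since $|j|\leq|n|+|n'|$, the difference $\Pi(u,u')-\widetilde\Pi$ has a transfer function $R$ satisfying the stated bound.

The function $\widetilde\Pi$ is $g\theta$ times the density of $x=y-\{t\}\alpha$, where $(y,t)=\sigma c+\sigma'c'$ is uniformly distributed on the subtorus $\{k\cdot y+lt=0\}$ of $\T^3$. As $n\neq0$, the variable $\{t\}$ is uniform in $[0,1)$, and $k\neq0$. The law of $x$ is invariant under the subgroup $\{k\cdot y=0\}$ of $\T^2$, so it is determined by the law of $k\cdot x=-\{t\}\theta \bmod 1$. It follows that
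\[
\widetilde\Pi(x)=g\big(\lfloor k\cdot x+\theta\rfloor-\lfloor k\cdot x\rfloor\big)=g\theta-g\{k\cdot(x+\alpha)\}+g\{k\cdot x\}.\qedhere
\]
\end{proof}

Given $\bc=(c_1,\dots,c_4)\in(\Z^3)^4$, let $u_j=u_\alpha(c_j)$, and let $\chi_{\bc,\alpha}$ be the function attached to the path that starts at $0$ and has successive sides $u_1,\dots,u_4,-u_1,\dots,-u_4$. Its integral is
\[
\sum_{i<j}u_i\wedge u_j=K(\bc)\cdot(\alpha,1),\qquad\mbox{where }K(\bc)=\sum_{i<j}c_i\times c_j\in\Z^3.
\]
If $u_i\wedge u_j>0$ for all $i<j$, the path bounds a convex octagon $P$, and $\chi_{\bc,\alpha}=\chi_P$.

Let $\alpha_0=a/q$ be a rational point, with $c=(a,q)$ primitive and $q\geq1$. Assume that all $u_{\alpha_0}(c_j)$ are non-zero, and write
\begin{equation}\label{eq:kappa}
c\times c_j=g_j\kappa_j,\qquad g_j\geq1,\qquad\kappa_j=(k_j,l_j)\mbox{ primitive}.
\end{equation}
Adding multiples of $c$ to the $c_j$ does not change the polygon at $\alpha=\alpha_0$, but it changes the transfer function for nearby $\alpha$.

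\begin{lemma}\label{lm:change}
Let $b\in\Z^4$ and $\bc'=(c_j+b_jc)_{1\leq j\leq4}$, and set $B_j=\sum_{i<j}b_i-\sum_{i>j}b_i$. Then
\[
K(\bc')-K(\bc)=\sum_jB_jg_j\kappa_j,
\]
and $\chi_{\bc',\alpha}-\chi_{\bc,\alpha}$ has a transfer function $G_\alpha$ that converges in $L^1$ to
\[
-\sum_jB_jg_j\{k_j\cdot x\}
\]
as $\alpha$ tends to $\alpha_0$. The map $b\mapsto B$ is an automorphism of $\Z^4$.
\end{lemma}
\begin{proof}
The formula for $K$ follows from bilinearity, and the matrix of $b\mapsto B$ is skew-symmetric with Pfaffian $1$. The vectors $c\times c_j$ are the same for $\bc$ and $\bc'$. By adding and subtracting transfer functions, it is therefore enough to treat the case where $b$ is the $i$-th basis vector.

In that case four consecutive vertices of the path are moved by $\delta=u_\alpha(c)$, which tends to $0$. The difference $\chi_{\bc',\alpha}-\chi_{\bc,\alpha}$ is the sum of the oriented regions swept by five sides.

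The sides $u_i$ and $-u_i$ sweep two triangles of area $O(|\delta|)$. They have opposite orientations and are translates of each other by a vector $u_\alpha(c'')$, where $c''\in\Z^3$ does not depend on $\alpha$. Their sum thus has a transfer function of norm $O(|\delta|)$ in $L^1$.

The three other sides are the $u_j$ for $j>i$ and the $-u_j$ for $j<i$. They contribute $\sum_{j\neq i}B_j\,\Pi(\delta,u_j)(x-z_j)$, where each $z_j$ is again the image under $u_\alpha$ of a fixed integer vector. By Lemma~\ref{lm:para}, this has a transfer function equal to $-\sum_jB_jg_j\{k_j\cdot(x-z_j)\}$, up to $O(|\delta|)$ in $L^1$. Finally $\kappa_j\cdot c=0$, so $k_j\cdot\alpha_0$ is an integer and $k_j\cdot z_j$ tends to $0$ modulo $1$.
\end{proof}

\subsection{Cancelling the transfer function}

Fix a bounded open set $\mathcal O\subset(\R^2)^4$, non-empty and such that every $(u_j)$ in $\overline{\mathcal O}$ satisfies $u_i\wedge u_j>0$ for $i<j$ and defines an octagon of diameter less than $1$. We say that $\bc$ is \emph{admissible} on a set $U\subset\R^2$ if $\det(c_1,c_2,c_3)$ is odd and $(u_\alpha(c_j))_j\in\mathcal O$ for all $\alpha\in U$.

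\begin{lemma}\label{lm:choice}
Let $\bc$ be admissible on a non-empty open set $U$, and let $\varepsilon>0$. There exist a rational point $\alpha_0\in U$ and $B\in2\Z^4$ such that, with the notation \eqref{eq:kappa}, one has $\sum_jB_jg_j\kappa_j\neq0$ and
\[
\Big\lVert s\sum_jB_jg_j\{k_j\cdot x\}\Big\rVert<\varepsilon\qquad\mbox{for all }x\in\T^2\mbox{ and }s\in\{\sqrt2,\sqrt3\}.
\]
\end{lemma}
\begin{proof}
Take a rational point $\alpha_*\in U$ and put $v_*=(\alpha_*,1)$. By \eqref{eq:det}, the vectors $c_1,c_2,v_*$ are linearly independent. Choose $\kappa\in\Z^3$ orthogonal to $v_*$, but to neither $c_1$ nor $c_2$. Let $\alpha_0$ run through a sequence of distinct rational points of the line $\kappa\cdot(\alpha,1)=0$ that converges to $\alpha_*$.

For $j=1,2$, the vector $\kappa_j$ is orthogonal to $c_j$, so it is not proportional to $\kappa$. Since $c$ is orthogonal to both $\kappa$ and $\kappa_j$, the value of $\kappa_j$ determines $\alpha_0$. Hence $\kappa_1$ and $\kappa_2$ tend to infinity. Their directions converge to those of $v_*\times c_1$ and $v_*\times c_2$, which are independent. As $\kappa$ is fixed and lies in the plane $c^\perp$ spanned by $\kappa_1$ and $\kappa_2$, we get
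\[
\kappa=\lambda_1\kappa_1+\lambda_2\kappa_2,\qquad\mbox{with }\lambda_1,\lambda_2\to0.
\]
Let $\Delta=\det(c_1,c_2,c_3)$, and fix $\alpha_0\in U$ so that $4|\Delta|(|\lambda_1|+|\lambda_2|)<\varepsilon/2$.

Define $\Phi\colon\R^4\to\R^3$ by $\Phi(B)=\sum_jB_jg_j\kappa_j=c\times\sum_jB_jc_j$, and let $\mathcal L=\Z^4\cap\ker\Phi$, a lattice in $\ker\Phi$. Since $c$ is primitive, $c\times\Z^3=c^\perp\cap\Z^3$. Since moreover $\sum_j\Z c_j$ contains $\Delta\Z^3$, there is $B^0\in2\Z^4$ with $\Phi(B^0)=2\Delta\kappa$. Write
\[
B^0=\xi+\zeta,\qquad\zeta=\Big(\frac{2\Delta\lambda_1}{g_1},\frac{2\Delta\lambda_2}{g_2},0,0\Big),\qquad\xi\in\ker\Phi.
\]
By Kronecker's theorem, the pairs $(2\sqrt2\,\ell,2\sqrt3\,\ell)$ with $\ell\in\mathcal L$ are dense in $(\ker\Phi/\mathcal L)^2$. We may therefore choose $\ell\in\mathcal L$ such that, for both values of $s$,
\[
s(\xi+2\ell)=\ell^s+r^s,\qquad\ell^s\in\mathcal L,\qquad\sum_jg_j|r^s_j|<\frac\varepsilon2.
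\]
Let $B=B^0+2\ell$. Then $\Phi(B)=2\Delta\kappa\neq0$ and $sB=\ell^s+r^s+s\zeta$. Because $\Phi(\ell^s)=0$,
\[
\sum_j\ell_j^sg_j\{k_j\cdot x\}\equiv\Big(\sum_j\ell_j^sg_jk_j\Big)\cdot x=0\pmod1.
\]
The terms $r^s$ and $s\zeta$ each contribute less than $\varepsilon/2$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{th:octagon}]
When $\alpha$ is minimal, the image under $u_\alpha$ of any coset of $2\Z^3$ is dense in $\R^2$. So there exist an open ball $U_0$ and a quadruple $\bc^0$ admissible on $U_0$. For $\alpha\in U_0$, the corresponding octagon is tiled by translates of the six parallelograms spanned by pairs of its sides. These sides are non-zero and of length less than $1$, so the last coordinates of the $c_j^0$ are non-zero. Lemma~\ref{lm:para} then shows that $\chi_{\bc^0,\alpha}$ has a transfer function $G^0_\alpha$.

Enumerate the non-zero elements of $\Z^3\times\Z$ as $(w_i,l_i)_{i\geq1}$. We construct inductively open balls $U_i$ with $\overline{U_i}\subset U_{i-1}$, quadruples $\bc^i$ admissible on $U_i$, and numbers $\eta_i>0$. Setting
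\[
\varepsilon_i=2^{-i}\min\Big(1,\ \min_{1\leq j<i}\frac{\eta_j}{1+|l_j|}\Big),
\]
we require that for all $\alpha\in U_i$:
\begin{enumerate}
\item the sides and the areas of the octagons given by $\bc^i$ and $\bc^{i-1}$ differ by at most $\varepsilon_i$;
\item $\chi_{\bc^i,\alpha}-\chi_{\bc^{i-1},\alpha}$ has a transfer function $G_\alpha^i$ such that $\norm{e(sG_\alpha^i)-1}_1\leq\varepsilon_i$ for $s\in\{\sqrt2,\sqrt3\}$;
\item $|(w_i+l_iK(\bc^i))\cdot(\alpha,1)|\geq\eta_i$;
\item for some $H\geq i$, one has $\norm{m\cdot\alpha}>H^{-3}$ whenever $0<|m|\leq H$.
\end{enumerate}
If $w_i+l_iK(\bc^{i-1})\neq0$, let $\bc^i=\bc^{i-1}$, $G^i_\alpha=0$ and $V=U_{i-1}$. Otherwise $l_i\neq0$. Apply Lemma~\ref{lm:choice} to $\bc^{i-1}$ and $U_{i-1}$, with $\varepsilon=\varepsilon_i/10$, and let $\bc^i$ be the quadruple that Lemma~\ref{lm:change} associates with the resulting $\alpha_0$ and $B$. Since $b\in2\Z^4$, the determinant of its first three vectors is still odd. On a small enough neighborhood $V\subset U_{i-1}$ of $\alpha_0$, the quadruple $\bc^i$ is admissible and (1) and (2) hold. Moreover $K(\bc^i)\neq K(\bc^{i-1})$.

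In both cases $w_i+l_iK(\bc^i)\neq0$. Almost every point of $V$ thus lies outside the zero set of the affine function in (3), and has uniform exponent $2$. A small ball $U_i$ centered at such a point satisfies (3) and (4) for some $\eta_i>0$. This completes the induction.

Let $\alpha\in\bigcap_i\overline{U_i}$. By (4), $\widehat\omega(\alpha)\leq3$. By (1), the sides converge to an element of $\overline{\mathcal O}$, which defines a convex octagon $P$, and $\chi_{\bc^i,\alpha}\to\chi_P$ in $L^1$. For each $i$, conditions (1) and (3) give
\[
\big|w_i\cdot(\alpha,1)+l_i|P|\big|\geq\eta_i-|l_i|\sum_{j>i}\varepsilon_j\geq\frac{\eta_i}2,
\]
so $1,\alpha_1,\alpha_2,|P|$ are linearly independent over $\Q$. By (2), the functions
\[
f_{s,i}=e\big(s(G_\alpha^0+\dots+G_\alpha^i)\big)
\]
converge in $L^1$ to a function $f_s$ of modulus one. They satisfy
\[
f_{s,i}(x+\alpha)\overline{f_{s,i}(x)}=e\Big(s\big(\chi_{\bc^i,\alpha}(x)-{\textstyle\int}\chi_{\bc^i,\alpha}\big)\Big),
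\]
and the theorem follows by letting $i$ tend to infinity.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\subsection*{Infinite uniform exponent}
We do not know whether $\mathcal E(\alpha,C)$ has measure zero for every minimal $\alpha$. When $\widehat\omega(\alpha)=+\infty$, the bound \eqref{eq:parseval} need not save a power of $N$ at any scale, and Proposition~\ref{pr:entropy} no longer prevents the overlap from tending to zero. Some other source of returns would be needed.

\subsection*{Algebraic translations}
It is natural to expect that Theorem~\ref{th:explicit} holds without \eqref{eq:levy}. That condition is satisfied by almost every real number, but is not known for any algebraic number of degree at least three. Schmidt's theorem gives the separation \eqref{eq:sep} only with $N^{-1-\varepsilon}$ in place of $1/8N$. This loss is harmless in Proposition~\ref{pr:entropy}, but not in Proposition~\ref{pr:compare}.

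\subsection*{Polygons with fewer sides}
The construction of Section~\ref{sec:octagon} uses central symmetry to obtain coboundaries, and four pairs of sides to make the map $b\mapsto B$ invertible while $\mathcal L$ is non-trivial. It would be interesting to decide whether Oren's criterion holds for all triangles and all minimal translations, and whether a counterexample can exist over a Diophantine translation.

\end{document}
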